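# The pseudoconcave decomposition of a compact set at every order of smoothness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Slodkowski decomposed the core of a compact set into pseudoconcave Liouville sets, separately in each class $C^k$, and left open whether the core depends on $k$. We extend his theorem to a nested family of decompositions indexed by $r\in[0,\infty]$ and show that no two members of the family agree in general. Any two of them differ for some compact set in a projective threefold. In dimension four there is a single compact set whose $C^r$ core increases strictly with $r$ on all of $[0,\infty]$.

## 1. Introduction

Let $K$ be a compact subset of a complex manifold and let $r\in[0,\infty]$. If $k<r<k+1$ with $k$ an integer, $C^r$ denotes the local Hölder class $C^{k,r-k}$. Let $P^r(K)$ be the set of functions that are $C^r$ and plurisubharmonic (psh) on some neighborhood of $K$. A function $u$ is *strictly psh* at $p$ if $u-\varepsilon|z|^2$ is psh near $p$ for some $\varepsilon>0$, in local coordinates $z$.

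The *core* $c^r(K)$ is the set of points of $K$ at which no function in $P^r(K)$ is strictly psh. Call two points of $K$ equivalent if no function in $P^r(K)$ separates them. The equivalence classes are the *$r$-pieces* of $K$. A compact set with only one $r$-piece is *$r$-Liouville*. Clearly $c^r(K)\subset c^s(K)$ for $r\le s$.

**Known results.** Shcherbina [Sh] introduced the core of a compact set. He proved that $K$ carries a smooth strictly psh function if and only if it has no pseudoconcave subset. Slodkowski [Sl, Theorem 2.1] proved the following for each $r\in\{0,1,\dots,\infty\}$: the $r$-pieces with more than one point are pseudoconcave and $r$-Liouville, and their union is $c^r(K)$. He notes in [Sl, §0.1] that it is unknown whether $c^r(K)$ depends on $r$.

The closest result I know is due to Harz [H]. It separates the $C^0$ and $C^1$ cores of an *unbounded domain*, using complex lines contained in the domain. In a related direction, Filip and Tosatti [FT] found nef classes on K3 surfaces with Hölder continuous semipositive potentials but no smooth ones. Koike [Ko] found a nef and big line bundle on a surface with no smooth semipositive metric. The recent preprint [R] studies the regularity of psh exhaustions; I have not had access to its full text. I know of no earlier example separating two cores of a compact set.

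**Results.** The first theorem contains Slodkowski's as the case $r=s\in\{0,1,\dots,\infty\}$. Its proof adapts his gluing argument.

**Theorem A.** *Let $0\le r\le s\le\infty$ and let $Y$ be an $s$-piece of $K$. The $r$-pieces of $K$ that meet $Y$ are exactly the $r$-pieces of $Y$, and*
$$c^r(K)\cap Y=c^r(Y).$$
*The $s$-pieces are the maximal $s$-Liouville subsets of $K$. Those with more than one point are pseudoconcave, and their union is $c^s(K)$.*

The main new results are the next two theorems. They answer Slodkowski's question for every pair of smoothness classes.

**Theorem B.** *Let $\beta>0$ be a non-integer rational number. There are a smooth projective threefold and a compact subset $K=H\sqcup\Delta$ of it, where $H$ is compact and $\Delta$ is an open holomorphic disc with boundary in $H$, such that:*

1. *for $r<\beta$, the $r$-pieces are $H$ and the points of $\Delta$, and $c^r(K)=H$;*
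2. *for $r>\beta$, the set $K$ is $r$-Liouville, and $c^r(K)=K$.*

**Theorem C.** *There is a connected complex manifold $M$ of dimension four with the following property. For every set $\mathcal B$ of positive non-integer rationals, there are a compact set $K\subset M$ and pairwise disjoint holomorphic discs $\Delta_\beta\subset K$, $\beta\in\mathcal B$, such that*
$$c^r(K)=K\setminus\bigcup_{\beta\in\mathcal B,\ \beta>r}\Delta_\beta\qquad\text{for all } r\in[0,\infty]\setminus\mathcal B .$$

Taking $\mathcal B$ dense gives one compact set with
$$c^r(K)\subsetneq c^s(K)\qquad\text{for all } 0\le r<s\le\infty .$$
Taking $\mathcal B=I+\frac12$, for any $I\subset\{0,1,2,\dots\}$, gives a compact set with $c^k(K)\ne c^{k+1}(K)$ exactly when $k\in I$. So every pattern of equalities and strict inclusions occurs in the chain $c^0\subset c^1\subset\cdots$.

The construction also gives the following.

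**Corollary D.** *For every non-integer rational $\beta>0$, there is a nef and big line bundle on a smooth projective surface that has a semipositively curved $C^r$ metric for every $r<\beta$ and for no $r>\beta$.*

We do not decide whether the core depends on $r$ in dimension two.

**Method.** We reduce the problem to the regularity of a semipositive metric near two intersecting curves in a surface. Intersection numbers confine the ratio of the vanishing orders of its potential along the two curves to a narrow interval. A cohomology class forces the first order to be at most $2$. These constraints admit real solutions, but not the integer solutions that Taylor's formula requires.

The use of flat circle bundles as Liouville sets comes from Grauert [G2]. The cohomological obstruction is a second-order relative of the one in [G1, Ko]. The disc plays the same role as in Harz's Hopf lemma argument [H].

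## 2. Proof of Theorem A

**Lemma 1.** *Let $r\le s$, let $Y$ be an $s$-piece of $K$, and let $v\in P^r(Y)$. There are $\phi\in P^s(K)$, $u\in P^r(K)$ and $\varepsilon>0$ with $u=\phi+\varepsilon v$ near $Y$.*

*Proof.* We may assume that $v$ is defined and $1\le v\le2$ on an open set $V\supset Y$. By compactness there are $u_1,\dots,u_N\in P^s(K)$ that vanish on $Y$ and have no common zero on $K\setminus V$. On their common domain $U$ put
$$\phi=\sum u_i,\qquad \mu=\sum(e^{u_i}-1).$$
Then $\mu=\phi=0$ on $Y$. For small $\varepsilon>0$, the open set $O=\{\mu-\phi>3\varepsilon\}$ contains $K\setminus V$.

Let $\widetilde\max$ be a regularized maximum: a smooth convex function, nondecreasing in each variable, that equals $\max$ when its arguments differ by at least $\varepsilon/2$. Set $u=\widetilde\max(\mu,\phi+\varepsilon v)$ on $U\cap V$ and $u=\mu$ on $O$. The definitions agree on the overlap, and $u=\phi+\varepsilon v$ near $Y$. ∎

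Since $\phi$ is constant on $Y$, the classes $P^r(K)$ and $P^r(Y)$ separate the same pairs of points of $Y$. Also, $u$ is strictly psh at each point of $Y$ where $v$ is. This proves the first assertion of Theorem A.

Taking $r=s$ shows that $Y$ is $s$-Liouville. Every $s$-Liouville subset of $K$ lies in one $s$-piece, which gives maximality.

A one-point set has empty core. Suppose $Y$ has more than one point. If some $v\in P^s(Y)$ were strictly psh at a point of $Y$, adding a small bump function there would make it nonconstant on $Y$. Hence $c^s(Y)=Y$. Finally, $Y$ is $\infty$-Liouville, so it is pseudoconcave by [Sl, Proposition 1.4(a)]. ∎

## 3. The geometric construction

Let $X,Z$ be smooth transversal hypersurfaces in a complex manifold. We write $x,y$ for reduced local equations of $X,Z$. Away from a hypersurface, its equation is a unit.

Let $L$ be a holomorphic line bundle near $X\cup Z$ with a smooth Hermitian metric. The *weight* of a local holomorphic frame $e$ is $\varphi=\log|e|$. Call $L$ *$n$-flat* if near each point of $X\cup Z$ it has a frame with
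$$\varphi=\operatorname{Re}(x^2g),\qquad g\text{ smooth and complex valued},\quad g=O(|y|^n).\tag{1}$$

These frames have length one on $X\cup Z$, so they make $L|_X$ and $L|_Z$ unitary flat. Near $X$, the difference of two such weights is pluriharmonic and $O(|x|^2)$. It therefore equals $\operatorname{Re}(x^2h)$ with $h$ holomorphic. Hence
$$\eta_L=\bar\partial(g|_X)\otimes dx^2$$
is a globally defined $(0,1)$-form on $X$ with values in $(N_X^*)^{\otimes2}$.

Given compact Riemann surfaces $\Gamma_1,\Gamma_2$ with base points $o_1,o_2$, put $X_0=\{o_1\}\times\Gamma_2$ and $Z_0=\Gamma_1\times\{o_2\}$. Let $x_0$ be a coordinate on $\Gamma_1$ centered at $o_1$. Consider these conditions on a Hermitian line bundle $L$:

- (a) $L$ is $n$-flat along $X_0\cup Z_0$;
- (b) the holonomy group of $L|_{X_0}$ is infinite;
- (c) $\eta_L=\eta\otimes dx_0^2$, where $\eta$ is not $\bar\partial$-exact on $\Gamma_2$.

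**Lemma 2.** *(i) For each $n$, there are $\Gamma_1,\Gamma_2$ and a bundle $L$ on all of $\Gamma_1\times\Gamma_2$ satisfying (a)–(c).*

*(ii) There are $\Gamma_1,\Gamma_2$ and a bundle $L$ on a connected neighborhood of $X_0\cup Z_0$ satisfying (a)–(c) for all $n$ simultaneously.*

*Proof.* Let $E=\mathbb C/\mathbb Z[i]$.

(i) The form $\frac i2(d\zeta_1\wedge d\bar\zeta_2+d\zeta_2\wedge d\bar\zeta_1)$ on $E\times E$ has integral periods. So there is a Hermitian line bundle with local weights $c\operatorname{Re}(\zeta_1\bar\zeta_2)$, for a real $c\neq0$ and arbitrary local lifts $\zeta_1,\zeta_2$. Twist it by a unitary flat bundle so that its holonomy on $\{0\}\times E$ is infinite.

Choose branched coverings $\gamma_j:(\Gamma_j,o_j)\to(E,0)$, with ramification index $2$ at $o_1$ and $n$ at $o_2$. Let $L$ be the pullback under $\gamma_1\times\gamma_2$. In suitable coordinates $\zeta_1=x_0^2$ near $o_1$ and $\zeta_2=y^n$ near $o_2$, which gives (a). The image of $\pi_1(\Gamma_2)$ in $\pi_1(E)$ has finite index, which gives (b). The form $\eta=c\,\gamma_2^*d\bar\zeta_2$ is antiholomorphic and nonzero, which gives (c).

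(ii) Take $\Gamma_1=\mathbb P^1$ with affine coordinate $x_0$, and $\Gamma_2=E$. Let $D\subset E$ be a small disc with centered coordinate $t$ and $o_2\notin\overline D$. Let $\chi\in C_c^\infty(D)$ equal $1$ near $t=0$.

On $\Omega=(\mathbb P^1\times E)\setminus(\{\infty\}\times\overline D)$, define a line bundle by frames $e_0$ on $\Omega\setminus\{t=0\}$ and $e_1$ on $\mathbb C\times D$, with $e_1=\exp(x_0^2/t)e_0$. Give it the metric
$$\log|e_0|=-\operatorname{Re}(x_0^2\chi/t),\qquad \log|e_1|=\operatorname{Re}\big(x_0^2(1-\chi)/t\big).$$
Let $L$ be its tensor product with a unitary flat bundle from $E$ that has infinite holonomy. Then (b) holds. The weights vanish near $Z_0$, so (a) holds for all $n$.

Here $\eta=-\bar\partial\chi/t$. If $\eta=\bar\partial h$, then $h+\chi/t$ would be an elliptic function whose only pole is simple. This is impossible, so (c) holds. ∎

Take either set of data from Lemma 2. Let $W$ be the blow-up of $\Gamma_1\times\Gamma_2\times\mathbb P^1$ along the disjoint curves $X_0\times\{0\}$ and $Z_0\times\{\infty\}$. Let $X,Z\subset W$ be the strict transforms of $X_0\times\mathbb P^1$ and $Z_0\times\mathbb P^1$. They are smooth and transversal.

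We keep the name $L$ for the pulled-back bundle. It is $n$-flat along $X\cup Z$, because the equations of $X_0,Z_0$ pull back to holomorphic multiples of the equations of $X,Z$.

**Lemma 3.** *Let $0<\alpha<\beta$ be rational. There is a smooth projective surface $S\subset W$ meeting $X$ and $Z$ transversally in smooth connected curves $C_1$ and $C_2$, such that:*

1. *$C_1$ and $C_2$ meet transversally in $m\geq1$ points (the nodes), and on $S$*
$$C_1^2=-\beta m/2,\qquad C_2^2=-2m/\alpha;\tag{2}$$
2. *$L|_{C_1}$ has infinite holonomy;*
3. *$\eta_{L|S}$ is not $\bar\partial$-exact on $C_1$.*

*Proof.* For sufficiently large and divisible $m\ge3$, there are very ample bundles $F_j$ on $\Gamma_j$ with $\deg F_1=2m/\alpha$ and $\deg F_2=\beta m/2$. Let $S_0$ be a general member of $|F_1\boxtimes F_2\boxtimes\mathcal O(m)|$.

By Bertini's theorem, $S_0$ is smooth and transversal to $X_0\times\mathbb P^1$, to $Z_0\times\mathbb P^1$, to their intersection, and to both centers of the blow-up. It cuts the two hypersurfaces in smooth connected curves that meet in $m$ points, none lying on a center. These curves have self-intersection zero on $S_0$, since they are fibers of the projections to $\Gamma_1$ and $\Gamma_2$.

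The preimage $S$ of $S_0$ in $W$ is the blow-up of $S_0$ at $\deg F_2$ points of the first curve and $\deg F_1$ points of the second. This proves assertion 1. Assertion 2 holds because $C_1\to\Gamma_2$ is a finite branched covering.

For assertion 3, regard $C_1$ as a member of $|F_2\boxtimes\mathcal O(m)|$ on $\Gamma_2\times\mathbb P^1$. The section $dx_0$ of $N^*_{C_1/S}$ vanishes simply at the blown-up points $C_1\cap(\Gamma_2\times\{0\})$ and nowhere else. Thus $N^*_{C_1/S}\cong\mathcal O_{\mathbb P^1}(1)|_{C_1}$, with $dx_0$ corresponding to the section $z$ that vanishes at $0$.

The class of $\eta_{L|S}$ is therefore the restriction of
$$[\eta]\otimes z^2\in H^1(\Gamma_2\times\mathbb P^1,\mathcal O\boxtimes\mathcal O(2)),$$
which is nonzero by the Künneth formula. The kernel of restriction to $C_1$ is the image of $H^1(F_2^{-1}\boxtimes\mathcal O(2-m))$. This group vanishes by Künneth, since neither factor has nonzero sections. ∎

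## 4. The regularity threshold for metrics

Fix a non-integer rational $\beta>0$ and put $k=\lfloor\beta\rfloor$. Choose a rational $\alpha$ and an integer $n$ with
$$k<\alpha<\beta,\qquad n\ge k+3.$$
Take $L,W,S$ as in Section 3, and put $C=C_1\cup C_2$. From now on $\varphi$ denotes a weight of the form (1).

A continuous real function $\psi$ near $C$, in $W$ or in $S$, is *admissible* if $\psi|_C=0$ and all the local functions $\varphi+\psi$ are psh.

**Proposition 4.** *(a) If $r<\beta$, there is an admissible $C^r$ function near $C$ in $W$, smooth off $X\cup Z$.*

*(b) If $s>\beta$, there is no admissible $C^s$ function near $C$ in $S$.*

### 4.1. Barriers and existence

We start with a standard positivity fact.

**Lemma 5.** *Let $C'$ be $C_1$, $C_2$ or $C$. Let $\theta$ be a smooth real $(1,1)$-form on $W$ with positive integral over each irreducible component of $C'$. Then $\theta+i\partial\bar\partial f>0$ near $C'$ for some smooth $f$.*

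*Proof.* On each component $C_j$, solve a Poisson equation to get $f_j$ with $\theta|_{C_j}+i\partial\bar\partial f_j>0$. If $C'=C_j$, extend $f_j$ to a smooth function $f$ on $W$.

Suppose $C'=C$. At each node, add to $f_j$ a function $\varepsilon\chi\log(|t|^2+\delta)$, where $t$ is a centered coordinate on $C_j$ and $\chi$ is a cutoff equal to $1$ near the node. For small $\varepsilon$, this preserves positivity for all $\delta\in(0,1]$. Choose the numbers $\delta$ so that $f_1=f_2$ at every node.

Near a node, $C_1$ and $C_2$ are the $y$-axis and the $x$-axis, and $f_1(y)+f_2(x)-f_1(0)$ extends both functions. A partition of unity gives a smooth extension $f$ to $W$. By adding cut-off terms $\operatorname{Re}(cx\bar y)$, which vanish on $C$, we make the two axes orthogonal for $\theta+i\partial\bar\partial f$ at each node.

In all cases the form is now positive on the Zariski tangent spaces of $C'$. Add $A\sum\chi_i|h_i|^2$ to $f$, where $h_i$ is a tuple of local generators of the ideal of $C'$ and $(\chi_i)$ is a partition of unity. Along $C'$, the Levi form of this term is $A\sum\chi_i|dh_i|^2$. Its kernel is the Zariski tangent space. By compactness, the total form is positive along $C'$ for large $A$. ∎

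Let $\rho_1,\rho_2$ be the norms of the canonical sections of $\mathcal O(X),\mathcal O(Z)$ for some smooth metrics. For a smooth real function $f$, consider
$$w=e^G=\rho_1^a\rho_2^be^f,\qquad 0<a\le2,\quad 0<b\le n-2.\tag{3}$$
By the Poincaré–Lelong formula, $i\partial\bar\partial G=\theta+i\partial\bar\partial f$ off $X\cup Z$, where $\theta$ is a smooth form representing $-\pi(aX+bZ)$. By (2),
$$\int_{C_1}\theta=\pi m\Big(\frac{a\beta}2-b\Big),\qquad \int_{C_2}\theta=\pi m\Big(\frac{2b}\alpha-a\Big).\tag{4}$$

Write $\mathcal L$ for the Levi form. The form $\mathcal L\varphi$ does not depend on the frame. Near $C$ and off $X\cup Z$, there is a constant $A_0$ such that
$$\mathcal Lw(\xi)=w\big(|\partial G(\xi)|^2+\mathcal LG(\xi)\big),\qquad |\mathcal L\varphi(\xi)|\le A_0\,w\big(|\partial G(\xi)|^2+|\xi|^2\big).\tag{5}$$

The identity is immediate. For the inequality, note that derivatives of $g$ of order $j\le 2$ are $O(|y|^{n-j})$. So (1) gives
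$$|\mathcal L\varphi(\xi)|\lesssim |x||y|^{n-1}|dx(\xi)||\xi|+|x|^2|y|^{n-2}|\xi|^2 .$$
Since $\partial G-\frac a2\frac{dx}x-\frac b2\frac{dy}y$ is smooth,
$$|dx(\xi)|\lesssim|x|\big(|\partial G(\xi)|+|\xi|/|y|\big).$$
These two bounds and $|x|^2|y|^{n-2}\lesssim w$ prove (5).

*Proof of Proposition 4(a).* Take $a=2$ and $\max(r,\alpha)<b<\beta$. Both integrals in (4) are positive. By Lemma 5, we can choose $f$ so that $\mathcal LG(\xi)\ge c|\xi|^2$ near $C$, with $c>0$.

By (5), $\varphi+Aw$ is psh off $X\cup Z$ for large $A$. It is continuous, so it is psh across $X\cup Z$. Locally $w$ is a smooth multiple of $|x|^2|y|^b$, so $w\in C^b\subset C^r$. Take $\psi=Aw$. ∎

### 4.2. Nonexistence

In this subsection we work on $S$. The notation $\psi\lesssim w$ means the one-sided bound $\psi\le Aw$ near $C$, for some constant $A>0$. Let $N_j$ be the normal bundle of $C_j$ in $S$.

**Lemma 6.** *Let $\psi$ be admissible and let $a,b$ be as in (3). Then $\psi\lesssim\rho_1^a\rho_2^b$ in each of the following cases:*

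*(i) $\psi\lesssim\rho_2^b$ and $b>a\beta/2$;*

*(ii) $\psi\lesssim\rho_1^a$ and $b<a\alpha/2$.*

*Proof.* In case (i), $\int_{C_1}\theta<0$. Lemma 5, applied to $-\theta$, gives $f$ with $\mathcal LG(\xi)\le-c|\xi|^2$ near $C_1$, where $c>0$. Let $T=\{\rho_1\le\delta\}\subset S$, with $\delta$ small. Choose $A>A_0/c$ so large that $\psi\le Aw$ on $\{\rho_1=\delta\}$.

Suppose $\psi-Aw$ has a positive maximum on $T$. It is attained at an interior point $p$, and $p\notin C$ because both functions vanish on $C$. Up to a constant, the smooth function $\varphi+Aw$ touches the psh function $\varphi+\psi$ from above at $p$. So its Levi form at $p$ is nonnegative.

Since $\dim S=2$, there is a nonzero $\xi\in T_pS$ with $\partial G(\xi)=0$. By (5),
$$\mathcal L(\varphi+Aw)(\xi)\le(A_0-Ac)\,w\,|\xi|^2<0,$$
a contradiction. Thus $\psi\le Aw$ on $T$. Outside $T$ we have $\rho_1>\delta$, and the hypothesis gives the required bound.

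In case (ii), $\int_{C_2}\theta<0$, and the same argument applies on $\{\rho_2\le\delta\}$. ∎

**Lemma 7.** *No admissible $\psi$ satisfies $\psi\lesssim\rho_1^2\rho_2^b$ with $b>\beta$.*

*Proof.* Suppose $\psi$ does. In coordinates $(t,x)$ with $C_1=\{x=0\}$, define
$$U(t,\zeta)=\limsup_{\varepsilon\downarrow0,\ (t',\zeta')\to(t,\zeta)}\varepsilon^{-2}\psi(t',\varepsilon\zeta').$$
Under the substitution $x=\varepsilon\zeta$, coordinate changes converge locally uniformly to the transition maps of $N_1$. Hence $U$ is a well-defined function on $N_1$. It is positively homogeneous of degree two in $\zeta$, and
$$U(t,0)=0,\qquad U(t,\zeta)\le A|\zeta|^2\rho_2(t)^b .$$

The local function
$$\widetilde U=U+\operatorname{Re}\big(g(t,0)\zeta^2\big)$$
is psh. Indeed, it is the decreasing limit, as $\delta\downarrow0$, of the upper semicontinuous regularizations of $\sup_{0<\varepsilon<\delta}\varepsilon^{-2}(\varphi+\psi)(t,\varepsilon\zeta)$. These suprema are locally bounded above.

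The functions $U$ and $\widetilde U$ have the same average under rotations of $\zeta$. This average has the form $B(t)|\zeta|^2$ and is psh on $N_1$. The submean inequality gives $B\ge0$. For every polynomial $q$, the function $B|e^{q}|^2$ is subharmonic. By the classical criterion for logarithmic subharmonicity, $\log B$ is subharmonic or identically $-\infty$.

Suppose $B\not\equiv0$. Then $\frac i{2\pi}\partial\bar\partial\log B$ is a positive measure on $C_1$ of total mass $-\deg N_1=\beta m/2$. Since $B\lesssim\rho_2^b$, it has mass at least $b/2$ at each of the $m$ nodes. This contradicts $b>\beta$. Hence $B\equiv0$.

For fixed $t$, all means of the subharmonic function $\widetilde U(t,\cdot)$ over circles centered at $0$ now equal its value at $0$. By Jensen's formula it is harmonic. Homogeneity then gives $\widetilde U=\operatorname{Re}(h(t)\zeta^2)$.

The function $-\widetilde U(t,\zeta)=\widetilde U(t,i\zeta)$ is also psh. So $\widetilde U$ is pluriharmonic, and $h$ is holomorphic. Since $U=\operatorname{Re}((h-g)\zeta^2)$ is globally defined, $(g-h)\,dx^2$ is a global smooth section of $(N_1^*)^{\otimes2}$. Its $\bar\partial$ is $\eta_{L|S}$, contrary to Lemma 3. ∎

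*Proof of Proposition 4(b).* Let $\psi$ be admissible and $C^s$. We may assume $\beta<s<k+1$. It suffices to prove
$$\psi\lesssim\rho_2^s.\tag{6}$$
Indeed, Lemma 6(i) with $(a,b)=(2,s)$ then contradicts Lemma 7.

*Case $k=0$.* Estimate (6) follows from Hölder continuity and $\psi|_{C_2}=0$.

In the other cases $\psi$ is $C^1$, so $\psi\lesssim\rho_1$ and $\psi\lesssim\rho_2$. Moreover, $\partial\psi$ along $C_j$ is a section $\lambda_j$ of $N_j^*$, and this section is holomorphic. To see this, take coordinates $(t,z)$ with $C_j=\{z=0\}$. Since $d\varphi=0$ at points of $C$,
$$\varepsilon^{-1}(\varphi+\psi)(t,\varepsilon\zeta)\longrightarrow2\operatorname{Re}\big(\psi_z(t,0)\zeta\big)$$
locally uniformly. The limit is psh and odd in $\zeta$, hence pluriharmonic. So $\psi_z(t,0)$ is holomorphic.

*Case $k=1$.* Choose $1<a<2/\beta$. Lemma 6(i) gives $\psi\lesssim\rho_1^a\rho_2$. Applying this bound in all normal directions gives $|\lambda_2|\lesssim\rho_1^a$. So $\lambda_2$ vanishes to order at least two at each of the $m$ nodes. But $\deg N_2^*=2m/\alpha<2m$. Hence $\lambda_2=0$, and Taylor's formula gives (6).

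*Case $k\ge2$.* Apply Lemma 6(ii) with $a=1$ and $k/2<b<\alpha/2$. It gives $|\lambda_1|\lesssim\rho_2^b$. If $\lambda_1\neq0$, its order at each node is an integer greater than $k/2$, hence at least $(k+1)/2>\beta/2$. This contradicts $\deg N_1^*=\beta m/2$. So $\lambda_1=0$.

As $\psi$ is $C^2$, it follows that $\psi\lesssim\rho_1^2$. Lemma 6(ii), now with $a=2$ and $k<b<\alpha$, gives $\psi\lesssim\rho_2^b$.

In coordinates $(t,y)$ with $C_2=\{y=0\}$, the psh function $v=\varphi+\psi$ therefore satisfies $v\le A|y|^b$. Fix $t$, and suppose that the degree $k$ Taylor polynomial of $v(t,\cdot)$ at $0$ is nonzero. Its lowest homogeneous part has some degree $j$ with $1\le j\le k<b$, and it is the locally uniform limit of $\varepsilon^{-j}v(t,\varepsilon y)$. This part is thus subharmonic, nonpositive, and zero at $0$. By the maximum principle it vanishes, a contradiction.

So all these Taylor polynomials vanish, and $|v|\lesssim|y|^s$ locally uniformly in $t$. Since $\varphi=O(|y|^n)$, we obtain (6). ∎

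## 5. Proof of Theorem B

The circle bundle of any radius in a unitary flat line bundle is foliated by the graphs of flat local sections.

**Lemma 8.** *Over a compact connected complex manifold, a continuous function on such a circle bundle that is psh on each leaf is constant on each leaf.*

*Proof.* The closure of a leaf meets each fiber in an orbit of the closure of the holonomy group. Consequently every leaf in this closure is dense in it. The function attains a maximum on the closure. By the maximum principle it is constant on the leaf through a maximum point, hence on the whole closure. ∎

Keep the data of Section 4. For $R>0$ and $p\in C$, put
$$H_R=\{v\in L|_C:|v|=R\},\qquad \Delta=\{v\in L_p:|v|<R\},\qquad K=H_R\cup\Delta.\tag{7}$$
The leaves over $C_1$ are dense in $H_R|_{C_1}$, because the holonomy is infinite. Every leaf over $C_2$ meets the fiber over a node. By Lemma 8, $H_R$ is $0$-Liouville.

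**Proposition 9.** *Regard $K$ as a subset of the total space of $L$ over a neighborhood of $C$, either in $S$ or in $W$. In both cases the two conclusions of Theorem B hold with $H=H_R$.*

*Proof.* By scaling, assume $R=1$. By Theorem A, it suffices to determine the pieces.

Let $r<\beta$ and take $\psi$ from Proposition 4(a). For $v=\zeta e$ we have $|v|^2e^{2\psi}=|\zeta|^2e^{2(\varphi+\psi)}$. This function belongs to $P^r(K)$ and equals $|v|^2$ on $K$. Hence $H_1$ is an $r$-piece. Every other piece is an $r$-Liouville subset of $\Delta$ by Theorem A. It is a point, because $\Delta$ lies in a coordinate chart.

Now let $s>\beta$, and suppose $u\in P^s(K)$ is nonconstant on $K$. We may assume $s<k+1$. Restrict $u$ to $L|_S$ and normalize it to vanish on $H_1$. By the maximum principle, $u<0$ on $\Delta$. Averaging over rotations of the fibers preserves these properties, so assume $u$ is rotation invariant.

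Near $H_1$ write $u=u(q,\tau)$, where $q$ lies in a neighborhood $V$ of $C$ in $S$ and $\tau=\log|v|\in[-\varepsilon,\varepsilon]$. This function is $C^s$ and convex in $\tau$. Since each $H_{e^\tau}$ is Liouville, $u(q,\tau)=h(\tau)$ is independent of $q$ for $q\in C$. We have $h(0)=0$ and $h(\tau)<0$ for $\tau<0$. By convexity, $h(\varepsilon)>0$.

Choose $\tau_1\in(-\varepsilon,0)$ and $\kappa$ with $h(-\varepsilon)<h(\tau_1)<\kappa<0$. After shrinking $V$, there is $c>0$ such that for all $q\in V$,
$$u(q,\varepsilon)>0,\qquad u(q,\cdot)<\kappa\ \text{ on }[-\varepsilon,\tau_1],\qquad u(q,\tau_1)-u(q,-\varepsilon)\ge c\,\varepsilon .$$
By convexity, all difference quotients of $u(q,\cdot)$ on $[\tau_1,\varepsilon]$ are at least $c$. So $u(q,\cdot)$ has a unique zero, which we call $-\psi(q)$. Note that $\psi|_C=0$.

The function $\psi$ is $C^s$. For $s>1$ this is the implicit function theorem. For $s<1$ it follows from
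$$c\,|\psi(q)-\psi(q')|\le|u(q,-\psi(q'))-u(q',-\psi(q'))|\lesssim\operatorname{dist}(q,q')^s .$$

On $D=\{v\in L|_V:\log|v|+\psi<0\}$, define $\tilde u=\max(u,\kappa)$ where $\tau>-\varepsilon$, and $\tilde u=\kappa$ where $\tau<\tau_1$. This function is negative and psh, and it tends to $0$ at the boundary points of $D$ over $V$.

Over a small ball $B\Subset V$, the sum of $-\log(-\tilde u)$ and a psh exhaustion of $B$ is a psh exhaustion of
$$D|_B=\{(q,\zeta):\log|\zeta|+\varphi(q)+\psi(q)<0\}.$$
This Hartogs domain is therefore pseudoconvex. By Hartogs' theorem, $\varphi+\psi$ is psh. So $\psi$ is admissible and $C^s$, contrary to Proposition 4(b). ∎

To obtain Theorem B, take $L$ from Lemma 2(i) with $n=k+3$. The total space of $L|_S$ is an open subset of the projective threefold $\mathbb P(L|_S\oplus\mathcal O_S)$, and Proposition 9 applies. ∎

## 6. Proof of Theorem C

Take $L$ from Lemma 2(ii). Let $M$ be the total space of its pullback to the preimage of $\Omega$ in $W$. This manifold does not depend on $\beta$.

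Fix a fiber $\Phi\cong\mathbb P^1$ of the blow-up over a point of $(X_0\setminus Z_0)\times\{0\}$. It meets $X\cup Z$ in a single point $p_\infty\in X$. The Hermitian bundle $L|_\Phi$ is trivial.

Enumerate $\mathcal B$ as a finite or infinite sequence $\beta_1,\beta_2,\dots$. For each $j$, choose a curve $C^j\subset X\cup Z$ as in Section 4 for $\beta=\beta_j$, and a point $p_j\in C^j$, such that
$$p_\infty\notin C^j,\qquad p_j\notin C^i\ \ (i<j),\qquad \operatorname{dist}(p_j,p_\infty)<1/j .$$
This can be done inductively. In the very ample linear system of Lemma 3, the members meeting a given nonempty open subset of $X_0\times\mathbb P^1$ contain a nonempty open set. So they include a general member, and a general member misses the image of $p_\infty$.

Let $K_j$ be the set (7) built from $C^j$, $p_j$ and $R_j=j/(j+1)$. Call its disc $\Delta_{\beta_j}$. Put
$$K_\infty=\{v\in L|_{X\cup Z}:|v|=1\}\cup\{v\in L|_\Phi:|v|\le1\},\qquad K=K_\infty\cup\bigcup_jK_j .$$

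These sets are pairwise disjoint. For $i<j$, the part of $K_j$ with $|v|\le R_i$ lies over $p_j\notin C^i$, so $K_i\cap K_j=\emptyset$. Also $K_j\cap K_\infty=\emptyset$, because $R_j<1$ and $C^j\cap\Phi=\emptyset$.

Since $R_j\to1$ and $p_j\to p_\infty$, the sets $K_j$ accumulate only on $K_\infty$. Thus $K$ is compact, and each $K_j$ is open and closed in $K$. A function in $P^r(K_j)$ extends by zero near $K\setminus K_j$, so
$$c^r(K)\cap K_j=c^r(K_j).$$
By Proposition 9, this set is $K_j\setminus\Delta_{\beta_j}$ for $r<\beta_j$ and $K_j$ for $r>\beta_j$.

Every point of $K_\infty$ lies on a flat leaf over $X$ or $Z$, or on a constant section over $\Phi$, contained in $K_\infty$. Functions in $P^0(K)$ are constant on these sets, by Lemma 8 and the maximum principle. By Theorem A, $K_\infty\subset c^r(K)$ for every $r$. This proves the formula in Theorem C. ∎

## 7. Proof of Corollary D

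Take $S,C,L$ as in the proof of Theorem B. By (2) and $\alpha<\beta$, the intersection matrix of $C_1,C_2$ is negative definite. By Grauert [G1] and Artin [A], $C$ can be contracted to a point of a normal algebraic space.

Take a connected affine étale neighborhood of that point with exactly one point $o$ above it. Compactify it to a projective surface that is smooth off $o$. After blowing up boundary points, the rational map to $S$ is a morphism off $o$. Resolve $o$ by reinserting $C$.

We obtain a smooth projective surface $\widetilde S$ with two morphisms. The first, $\sigma:\widetilde S\to S$, is biholomorphic near $C$. The second, $\nu:\widetilde S\to\mathbb P^N$, has $C$ as a fiber and is an immersion off $C$. Consider
$$F=\sigma^*L^*\otimes\nu^*\mathcal O(\ell).$$

Let $\psi_0$ be a function from Proposition 4(a). Let $\chi$ be a cutoff with small support that equals $1$ near $C$. Put $\Psi=\chi\cdot(\psi_0+\log|\nu|)$, using an affine chart centered at $\nu(C)$. For large $\ell$, adding $\Psi$ to the weights of the natural metric on $F$ gives a semipositive singular metric, because the Fubini–Study term absorbs the cutoff error. The function $\Psi$ is smooth off $C$ and tends to $-\infty$ on $C$.

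Given $r<\beta$, take an admissible $C^r$ function $\psi$. Near $C$, replace $\Psi$ by $\widetilde\max(\Psi,\psi-A)$ with $A$ large. This gives a semipositive $C^r$ metric on $F$. In particular $F$ is nef, and after increasing $\ell$ by one it is also big.

Conversely, $\nu^*\mathcal O(1)$ is trivial near $C$. So a semipositive $C^s$ metric on $F$ gives a $C^s$ function $\psi$ near $C$ with $\varphi+\psi$ psh. This function is subharmonic on $C_1$ and $C_2$, hence constant on $C$. After subtracting the constant it is admissible, and Proposition 4(b) excludes $s>\beta$. ∎
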